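# Counting connected components in dynamic graph streams takes $n^{1-2\varepsilon-O(\varepsilon^2)}$ space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Peng showed that the number of connected components can be estimated within $\pm\varepsilon n$, in one pass over a dynamic graph stream, using about $n^{1-\varepsilon}$ space. The known lower bound was $n^{1-O(\varepsilon)}$. For fixed $\varepsilon<1/8$ we prove that $O(n^{1-2\varepsilon}\log n)$ bits suffice and that $\Omega(n^{1-2\varepsilon/(1-4\varepsilon)})$ bits are necessary. For a set of values of $1/\varepsilon$ of density one half, we determine the space up to a factor $O(\log n)$. We obtain equally sharp bounds for minimum spanning tree weight and for connectivity testing.

## 1. Introduction

A dynamic stream inserts and deletes edges of a graph on $[n]$, and the graph is simple at all times. An algorithm makes one pass and must answer correctly about the final graph $G$ with probability at least $2/3$. Write $m$ for the number of edges of $G$ and $\mathrm{cc}(G)$ for its number of components. We study three problems of Huang and Peng [HP], for fixed $0<\varepsilon<1$ and a fixed integer $W\ge2$.

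* **Components.** Estimate $\mathrm{cc}(G)$ within $\pm\varepsilon n$.
* **MST.** For connected $G$ with weights in $\{1,\dots,W\}$, estimate the minimum spanning tree weight within a factor $1\pm\varepsilon$.
* **Testing.** Accept if $G$ is connected, and reject if $\mathrm{cc}(G)-1>\varepsilon m$.

### Previous results

The best previous algorithms known to me are those of [HP], who report that Jowhari independently obtained similar results for Components. The previous lower bounds come from the hidden hypermatching problem of Verbin and Yu [VY]. Later work proved multi-pass lower bounds [AKSY, AN] and gave algorithms for random-order streams [PS]. The one-pass complexity remained $n^{1-\Theta(\varepsilon)}$, with the constant in the exponent undetermined.

The table gives $\alpha$, where the space is $n^{1-\alpha}$ up to logarithmic factors. Here $\varepsilon$ is small, $\varepsilon'=\varepsilon/(W-1)$, and $q$ is any constant. The earlier bounds are quoted as stated in [HP].

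| Problem | Earlier algorithm | Earlier lower bound | This paper |
|---|---|---|---|
| Components | $\alpha\ge\varepsilon-\varepsilon^{q}$ | $\alpha\le O(\varepsilon)$ | $2\varepsilon\le\alpha\le 2\varepsilon/(1-4\varepsilon)$ |
| MST | $\alpha\ge\varepsilon'-\varepsilon'^{\,q}$ | $\alpha\le4\varepsilon'$ | $\alpha=(2+O(\varepsilon))\varepsilon'$ |
| Testing | $\alpha\ge\varepsilon$ | $\alpha\le8\varepsilon$ | $\varepsilon\le\alpha\le\varepsilon/(1-2\varepsilon)$ |

### New results

**Theorem 1.** For Components, MST and Testing respectively, put
$$x=\frac1{2\varepsilon},\qquad x=\frac{(1-\varepsilon)(W-1)}{2\varepsilon},\qquad x=\frac1\varepsilon .$$
Let $k$ be an integer.

(a) If $k\ge2$ and $x<k+\frac{3k}{2k+1}$, then $O(n^{1-1/k}\log n)$ bits suffice.

(b) If $k\ge3$ and $x>k+1$, then $\Omega(n^{1-1/k})$ bits are necessary.

For $x>4$, take $k=\lfloor x\rfloor$ in (a) and $k=\lceil x\rceil-2$ in (b). The space then lies between $\Omega(n^{1-1/(x-2)})$ and $O(n^{1-1/x}\log n)$, which gives the table. Both parts apply with the same $k\ge3$ whenever
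$$k+1<x<k+1+\frac{k-1}{2k+1}.$$
For example, Components with $\varepsilon=0.12$ has complexity $\tilde\Theta(n^{2/3})$. The previous algorithm used about $n^{0.88}$ space.

Part (b) follows from the next theorem, whose proof takes most of the paper.

**Theorem 2.** Fix $k\ge3$ and $\delta>0$. Distinguishing connected graphs from graphs with at least $(1-\delta)n/(k+1)$ components requires $\Omega(n^{1-1/k})$ bits. This holds even if $m\le(1+\delta)n$ is promised and the stream has length $O(n^2)$.

The lower bound applies to all streaming algorithms, not only linear sketches. It uses deletions, and we do not estimate its implied constant. For $x>4$ outside the intervals above, Theorem 1 leaves a gap between two consecutive values of $k$.

### Method

The algorithm uses the vertex sampling of [HP] with a better estimator.

The difficulty in the lower bound is that a cycle can be seen by inspecting every second vertex. Instances made of cycles alone therefore lose a factor of two. We show that decoy components, occupying an arbitrarily small fraction of the graph, can hide $(k+1)$-cycles from every subgraph count with matching number below $k$ (Sections 3 and 4). We then show that this also hides them from dynamic streaming algorithms (Sections 5 and 6).

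Several tools are borrowed. Double covers of cycles and hidden parities appear in [VY]. The use of hypercontractivity follows [GKKRW]; see [KKP] for its use in subgraph counting. Hiding an instance among random edges that are later deleted is in the spirit of [DK]. Obtaining matched moments by duality is familiar from distribution estimation [WY].

## 2. The algorithm

Let $k\ge2$ and put
$$\lambda=\frac{2k+1}{2k(k+2)},\qquad\text{so that}\qquad \frac1\lambda=k+\frac{3k}{2k+1}.$$

A *pendant piece* is a set $T$ of exactly $k$ vertices that induces a connected graph and has exactly one neighbour $v$ outside $T$. Let $r(T)$ be the number of non-cut vertices of $G[T\cup\{v\}]$. The leaves of a spanning tree are non-cut vertices, so $r(T)\ge2$.

Let $\mathcal T$ consist of the components with at most $k$ vertices, with weight $w(T)=1$, and the pendant pieces, with weight $w(T)=1/((k+2)r(T))$. Define
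$$\Phi(G)=\frac n{k+2}+\sum_{T\in\mathcal T}w(T).$$

**Lemma 3.** We have $\mathrm{cc}(G)\le\Phi(G)\le \mathrm{cc}(G)+\lambda n$. Also $|\mathcal T|\le n$, and each member of $\mathcal T$ meets at most $2k$ members.

*Proof.* Consider a component $C$ with $c$ vertices. Suppose two distinct pendant pieces $T,T'$ in $C$ intersect. Each is connected and is not contained in the other, so each contains the unique outside neighbour of the other. Hence $C=T\cup T'$ and $c\le2k-1$.

In that case, for each vertex $v$, the graph $C-v$ has at most one component with $k$ vertices. So $C$ has at most $c$ pendant pieces. Thus either the pendant pieces of $C$ are pairwise disjoint, or there are at most $c\le 2k-1$ of them. This proves both claims about $\mathcal T$.

It remains to show $1\le\Phi(C)\le1+\lambda c$.

* If $c\le k$, then $\Phi(C)=1+c/(k+2)$.
* If $c=k+1$, the pendant pieces are the sets $C-v$ with $v$ a non-cut vertex. So $\sum_T1/r(T)=1$ and $\Phi(C)=1$.
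* If $c\ge k+2$, then $\Phi(C)\ge1$. Also $\sum_T 1/r(T)\le\max\{c/(2k),k\}$, which gives $\Phi(C)\le 1+\lambda c$. ∎

**Lemma 4.** For $n>k$ and $0<\gamma<1$, one can estimate $\Phi(G)$ within $\pm\gamma n$, with probability at least $0.9$, using $O(k\gamma^{-2/k}n^{1-1/k}\log n)$ bits.

*Proof.* Take a prime $q$ with $n<q\le2n$. Let $p$ be $\min\{1,(40k/(\gamma^2n))^{1/k}\}$, rounded up to a multiple of $1/q$. Using a random polynomial of degree less than $2k$ over $\mathbb F_q$, sample a set $S$ of vertices $2k$-wise independently at rate $p$. Abort if $|S|>20pn$, which has probability at most $1/20$.

For each $v\in S$ and $0\le j\le k$, maintain $\sum_{u\sim v}u^j \bmod q$. The sum with $j=0$ is the degree of $v$. If that degree is at most $k$, Newton's identities recover the polynomial $\prod_{u\sim v}(z-u)$, and hence the neighbours of $v$.

Every vertex of a set $T\in\mathcal T$ has degree at most $k$. The neighbour lists of the vertices of $T$ determine whether $T\in\mathcal T$, and determine $w(T)$. So we can compute the unbiased estimator
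$$\frac n{k+2}+\sum_{T\in\mathcal T,\ T\subseteq S}w(T)\,p^{-|T|}.$$

It is exact if $p=1$. Otherwise, terms for disjoint sets are uncorrelated, and any two terms have covariance at most $p^{-k}$. By Lemma 3 the variance is at most $2knp^{-k}\le\gamma^2n^2/20$. Chebyshev's inequality finishes the proof. ∎

**Proof of Theorem 1(a).** Choose $\lambda'$ with $\lambda<\lambda'<1/x$. Apply Lemma 4 with $\gamma=\min\{1/2,(\lambda'-\lambda)/2\}$ and add $\gamma n$. This gives an estimate in $[\mathrm{cc}(G),\mathrm{cc}(G)+\lambda'n]$. Taking medians reduces the failure probability to any desired constant. Assume $n$ is large.

For Components, subtract $\lambda'n/2$.

For Testing, count the edges, and reject if $m<n-1$ or the estimate exceeds $1+\lambda'n$. This is correct because $\lambda'n<\varepsilon(n-1)$.

For MST, let $G_\ell$ consist of the edges of weight at most $\ell$. By [CRT], the optimal weight is
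$$\omega=n-W+\sum_{\ell=1}^{W-1}\mathrm{cc}(G_\ell).$$
Estimate each term. Since $\omega\ge n-1$, the result lies between $\omega$ and $(1+\frac{W-1}{x})\omega=\frac{1+\varepsilon}{1-\varepsilon}\omega$. Multiply it by $1-\varepsilon$. ∎

For Components, $\varepsilon\le1/4$ need not be constant. Take $k=\lfloor1/(2\varepsilon)\rfloor<n$ and $\gamma=\varepsilon-\lambda/2=\Omega(k^{-2})$, and subtract $\lambda n/2$ from the estimate of Lemma 4. This uses $O(\varepsilon^{-1}n^{1-2\varepsilon}\log n)$ bits, with an absolute implied constant.

## 3. A rigidity theorem for graph parameters

From now on fix $k\ge3$ and put $K=k+1$. Each vertex of a graph is coloured red or black, and isomorphisms preserve colours. The cycle $C_\ell$ is black.

Write $\|G\|=|V(G)|+|E(G)|$, and let $\nu(G)$ be the matching number. A $k$-matching is a matching with $k$ edges. The graph $G-S$ is obtained by deleting the edges in $S$ and keeping all vertices.

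A real function $f$ on isomorphism classes of graphs is *admissible* if:

* **(A1)** $f$ is additive over disjoint unions;
* **(A2)** $|f(G)|\le\|G\|$ for all $G$;
* **(A3)** $\sum_{S\subseteq M}(-1)^{|S|}f(G-S)=0$ whenever $M$ is a $k$-matching in $G$.

For a graph $F$ with at least one edge, put
$$\hat f(F)=\sum_{S\subseteq E(F)}(-1)^{|S|}f(F-S).$$
This sum cancels any term that is independent of some edge. So by (A1), isolated vertices do not affect $\hat f(F)$, and $\hat f(F)=0$ if two components of $F$ contain edges. By (A3), $\hat f(F)=0$ if $\nu(F)\ge k$. Möbius inversion gives
$$f(G)=f(G-E(G))+\sum_F\hat f(F),\tag{1}$$
where $F$ ranges over the connected subgraphs of $G$ with $1\le\nu(F)<k$. These facts use only (A1) and (A3), and they hold for graphs with any kind of vertex labels.

**Theorem 5.** Every admissible $f$ satisfies $f(C_{2K})=2f(C_K)$.

*Proof.* A *layered graph* is a black graph whose vertices are divided into layers indexed by $\mathbb Z_K$, with every edge joining consecutive layers. Its double cover $\widetilde G$ has vertex set $V(G)\times\{0,1\}$. An edge $uv$ between layers $K-1$ and $0$ lifts to the two edges $(u,a)(v,1-a)$. Every other edge $uv$ lifts to the two edges $(u,a)(v,a)$. Define
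$$g(G)=2f(G)-f(\widetilde G).$$
We show that $g=0$. The theorem is the case $G=C_K$, with one vertex in each layer.

**Step 1: properties of $g$.** The function $g$ is additive, and $|g(G)|\le4\|G\|$.

It also satisfies (A3). Let $e',e''$ be the lifts of $e$, and let $D_{e'}$ denote deletion of $e'$. Then
$$\prod_{e\in M}(1-D_{e'}D_{e''})=\prod_{e\in M}\big((1-D_{e'})+D_{e'}(1-D_{e''})\big).$$
Each of the $2^k$ terms on the right is an alternating sum over a $k$-matching in a subgraph of $\widetilde G$, and so is annihilated by $f$.

If some two consecutive layers have no edge between them, then $\widetilde G$ is two copies of $G$, and $g(G)=0$. In particular, (1) holds for $g$ with first term zero.

Suppose $g\ne0$. Then the family $\mathcal F$ of connected layered graphs $F$ with at least one edge and $\hat g(F)\ne0$ is nonempty. Every $F\in\mathcal F$ has $\nu(F)<k$ and has an edge between every two consecutive layers.

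**Step 2: an extremal member of $\mathcal F$.** Call a layer *$t$-heavy* if it contains a vertex of degree at least $t$. Let $h(t)$ be the largest number of $t$-heavy layers in any member of $\mathcal F$. This is a nonincreasing sequence of nonnegative integers, so we can fix $t\ge2$ with $h(t)=h(Kt)$. Choose $F_0\in\mathcal F$ whose set $I$ of $Kt$-heavy layers has size $h(t)$.

We claim that two nonconsecutive layers lie outside $I$. If not, then since $K\ge4$, the set $I$ contains all layers except possibly some consecutive pair $i,i+1$. Take an edge between these two layers, and take a vertex of degree at least $2K$ in each of the other $K-2$ layers. Greedily match these $K-2$ vertices to distinct neighbours outside the $K$ chosen vertices. This gives a matching of size $K-1=k$, a contradiction.

Let $U$ be the set of vertices of $F_0$ in two nonconsecutive layers outside $I$. The remaining layers form two arcs of $\mathbb Z_K$. Their vertex sets $A$ and $A'$ are nonempty, and no edge joins $A$ to $A'$.

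**Step 3: cloning the two sides.** For a spanning subgraph $H$ of $F_0$ and integers $d,d'\ge0$, form the layered graph $H(d,d')$ as follows. Take one copy of $U$, $d$ copies of $A$ and $d'$ copies of $A'$. Each copy has the same internal edges, and the same edges to $U$, as in $H$. Put
$$P(d,d')=\sum_{S\subseteq E(F_0)}(-1)^{|S|}\,g\big((F_0-S)(d,d')\big).$$
The bound on $g$ gives
$$|P(d,d')|=O(d+d'+1).\tag{2}$$

Expand each term by (1). After cancellation, $P(d,d')$ is the sum of $\hat g(F)$ over those subgraphs $F\in\mathcal F$ of $F_0(d,d')$ that contain a copy of every edge of $F_0$. In particular,
$$P(d,0)=P(0,d')=0,\qquad P(1,1)=\hat g(F_0)\ne0.\tag{3}$$

Consider one such $F$, and a vertex $v$ of degree at least $Kt$ in $F_0$. For each edge at $v$, choose one copy of it in $F$. The chosen edges have distinct endpoints outside the copies of $v$. Since $\nu(F)<k$, they use fewer than $k$ copies of $v$. So some copy of $v$ has degree at least $t$ in $F$.

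Thus every layer in $I$ is $t$-heavy in $F$. Since $|I|=h(t)$, no other layer is. Hence every vertex of $U$ has degree less than $t$ in $F$. As $F$ is connected, it meets at most $t|U|$ copies of $A$ and $A'$ in total.

Group the graphs $F$ according to the copies they meet. By symmetry among the copies,
$$P(d,d')=\sum_{a+a'\le t|U|}c_{a,a'}\binom da\binom{d'}{a'},$$
with coefficients independent of $d$ and $d'$. So $P$ is a polynomial. By (2) its degree is at most one, because its top homogeneous part is nonzero along some ray in $\mathbb N^2$. An affine function that vanishes on both axes is zero. This contradicts (3). ∎

Let $P_L^*$ be the path on $L$ vertices with one endpoint red and all other vertices black.

**Corollary 6.** Uniformly over admissible $f$, we have $|f(C_K)/K-f(P_L^*)/L|=O_k(1/L)$.

*Proof.* Let $a$ be the value of $f$ on a black vertex, plus the sum of $\hat f$ over the black paths with $1,\dots,2k-2$ edges. Longer paths, and $C_{2K}$ itself, have $k$-matchings. Hence (1) gives $f(C_{2K})=2Ka$, and Theorem 5 gives $f(C_K)=Ka$. Since $|\hat f(F)|\le2^{|E(F)|}\|F\|$, formula (1) also gives $f(P_L^*)=La+O_k(1)$. ∎

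## 4. The hard distributions

Call a graph *anchored* if each of its components contains a red vertex. Fix a small $\delta>0$.

**Lemma 7.** There are an even integer $b$, a colouring of $[b]$ with between $k$ and $\delta b$ red vertices, and graphs $H_0,H_1$ on $[b]$, each with at most $(1+\delta)b$ edges, with the following properties.

1. $H_1$ is anchored.
2. The all-black components of $H_0$ are $K$-cycles, and there are at least $(1-\delta)b/K$ of them.
3. Let $\mu_i$ be the law of $H_i$ after a uniformly random colour-preserving permutation of $[b]$. For every edge set $F$ with $\nu(F)<k$,
$$\Pr_{H\sim\mu_0}[F\subseteq H]=\Pr_{H\sim\mu_1}[F\subseteq H].$$

*Proof.* Consider the space of finite real combinations of isomorphism classes of connected graphs. Identify each graph with the sum of its components, and use the norm $\|\sum a_CC\|=\sum|a_C|\,\|C\|$. Let $\mathcal R$ be the span of the vectors
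$$\partial_MG=\sum_{S\subseteq M}(-1)^{|S|}(G-S),\qquad M\text{ a $k$-matching in }G.$$
The linear functionals of norm at most one that vanish on $\mathcal R$ are exactly the admissible functions.

Take $L\ge k$ large and put $u=C_K/K-P_L^*/L$. By Corollary 6 and the Hahn–Banach theorem, $u$ is at distance $O_k(1/L)$ from $\mathcal R$. So there is a vector $z$ with
$$u+z\in\mathcal R,\qquad\|z\|=O_k(1/L).\tag{4}$$
The generators of $\mathcal R$ are integer vectors, so we may take $z$ rational.

*Removing black graphs from $z$.* A connected graph on fewer than $k$ vertices has coefficient zero in every $\partial_MG$. Indeed, any set of fewer than $k$ vertices misses some edge of $M$, and toggling that edge cancels the contribution of the set. So no such graph occurs in $u+z$, and hence none occurs in $z$.

Now let $C$ be a black connected graph occurring in $z$. Attach new red leaves to $k$ distinct vertices of $C$. This gives a graph $C^+$ whose new edges form a $k$-matching $M$. The vector $\partial_MC^+$ equals $(-1)^kC$ plus a combination of anchored graphs, and its norm is at most $3\cdot2^k\|C\|$. Subtract multiples of these vectors from $z$. We may then assume that (4) holds and only anchored graphs occur in $z$.

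*The two graphs.* Split $z=z_+-z_-$ into its positive and negative parts. Let $t$ be $2k$ times a common multiple of $K$, $L$ and all denominators in $z$. Set
$$H_0=t\,(C_K/K+z_+),\qquad H_1=t\,(P_L^*/L+z_-).$$
These are actual graphs, and $H_0-H_1\in\mathcal R$.

Let $\hom(F,\cdot)$ count colour-preserving homomorphisms from $F$. Suppose $F$ is connected and $\nu(F)<k$. Then $\hom(F,\cdot)$ is additive. It vanishes on $\mathcal R$, because the image of $F$ cannot contain a $k$-matching. Hence $\hom(F,H_0)=\hom(F,H_1)$. Homomorphism counts multiply over the components of $F$, so this equality holds for every $F$ with $\nu(F)<k$.

In particular, $H_0$ and $H_1$ have the same numbers of red vertices, black vertices and edges. The graph $H_0$ consists of $t/K$ black $K$-cycles and an anchored part of norm $O_k(t/L)$. The graph $H_1$ is anchored and has at least $t/L\ge k$ red vertices. All component multiplicities are even. For large $L$ this proves everything except property 3.

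The number of injective homomorphisms from $F$ is a linear combination of the homomorphism counts of the quotients of $F$, by Möbius inversion over partitions [L, Chapter 5]. Taking a quotient cannot increase the matching number. So the injective counts also agree when $\nu(F)<k$. Regard the edge set $F$ as a graph on $[b]$, and divide by the number of colour-preserving permutations. This gives property 3. ∎

From now on we identify a graph on $[b]$ with its edge set. Write $\mathbf 1_H$ for the point mass at $H$. For a $k$-matching $M$ and an edge set $R$ with $R\cap M=\emptyset$, put
$$\Delta_{R,M}=\sum_{S\subseteq M}(-1)^{|S|}\mathbf 1_{R\cup S}.$$
Two probability distributions *differ by a move* if their difference is a real multiple of some $\Delta_{R,M}$.

**Lemma 8.** For each $0<\theta<1$ there is a finite sequence of probability distributions on graphs on $[b]$, with consecutive ones differing by a move, such that:

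* the first is supported on anchored graphs and is pointwise at least $(1-\theta)\mu_1$;
* the last is pointwise at least $(1-\theta)\mu_0$.

*Proof.* Let $\mathcal U$ be the set of graphs in which every all-black component has at least $k$ vertices. It is closed under adding edges. It contains all anchored graphs and the support of $\mu_0$.

Let $\rho$ be uniform on the anchored graphs. We first turn $\rho$, by moves, into a distribution $\rho'$ whose support is all of $\mathcal U$. Choose $R\in\mathcal U$ outside the current support, with as many edges as possible. It is not anchored, so it has an all-black component with at least $k$ vertices. Let $M$ match $k$ of these vertices to $k$ red vertices. Then $M\cap R=\emptyset$, and every $R\cup S$ with $\emptyset\ne S\subseteq M$ is already in the support. Adding a small positive multiple of $\Delta_{R,M}$ enlarges the support by $R$. Repeat until the support is $\mathcal U$.

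This joins $(1-\theta)\mu_1+\theta\rho$ to $(1-\theta)\mu_1+\theta\rho'$.

Next put $\sigma=\mu_0-\mu_1$ and $\tau(R)=\sum_{H\subseteq R}\sigma(H)$. Möbius inversion gives
$$\sigma=\sum_R\tau(R)\sum_{H\supseteq R}(-1)^{|H\setminus R|}\mathbf 1_H.$$
Suppose $\tau(R)\ne0$. Then $R$ contains a member of $\mathcal U$, so $R\in\mathcal U$. Also the complement of $R$ contains a $k$-matching $M$; otherwise inclusion–exclusion and Lemma 7(3) would give $\tau(R)=0$. The inner sum is then a signed sum of vectors $\Delta_{R',M}$ with $R'\supseteq R$. Hence $\sigma$ is a linear combination of move vectors supported in $\mathcal U$.

Every distribution on the segment from $(1-\theta)\mu_1+\theta\rho'$ to $(1-\theta)\mu_0+\theta\rho'$ is at least $\theta\rho'$, which is positive on $\mathcal U$. Cut this segment into short equal pieces. Traverse each piece by applying the moves in the combination one at a time, suitably scaled. If the pieces are short enough, no probability becomes negative. ∎

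## 5. A short message cannot detect a move

In this section $k,b,\delta$ and the distributions are fixed, and $N\to\infty$.

### The experiment $\mathcal E(\mu)$

Let $\mu$ be a distribution on graphs on $[b]$. Build a random graph $X$ on $[bN]$ as follows.

1. Split $[bN]$ uniformly at random into $N$ ordered $b$-tuples, called *cells*.
2. Treat the cells independently. With probability $1-\delta$, a cell is *kept* and carries a graph drawn from $\mu$. Otherwise it is *dissolved* and carries a uniformly random graph.
3. Make each pair of vertices in different cells an edge independently with probability $1/2$.

Fix a perfect matching $M^+$ of $[b]$. The copies of its pairs in dissolved cells are the *spare pairs*. A pair of vertices is *protected* if it is a spare pair or lies inside a kept cell. The *view* $\Pi$ consists of:

* the set of kept cells, as ordered tuples;
* the set of spare pairs, without their grouping into cells;
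* the set of unprotected edges of $X$.

The law of $(X,\Pi)$ does not depend on the choice of $M^+$, because permuting the positions within dissolved cells preserves the experiment.

**Proposition 9.** Suppose $\mu$ and $\mu'$ differ by a move, and let $\varphi$ be a function with at most $2^s$ values. The laws of $(\varphi(X),\Pi)$ under $\mathcal E(\mu)$ and $\mathcal E(\mu')$ have total variation distance
$$O\Big(\sqrt{(s+1)^k/N^{k-1}}+N^{-1/2}\Big).$$

We need the following form of the standard level-$k$ inequality. Write $\chi_J(y)=(-1)^{\sum_{j\in J}y_j}$.

**Lemma 10.** If $y$ is uniform on $\{0,1\}^Q$ and $\varphi(y)$ takes at most $2^s$ values, then
$$\sum_{|J|=k}\mathbb E\big[\mathbb E[\chi_J(y)\mid\varphi(y)]^2\big]\le4(s+1)^k.$$

*Proof.* Bonami's inequality [O, Chapter 9] states that $\|p\|_q\le(q-1)^{k/2}\|p\|_2$ for every $q\ge2$ and every polynomial $p$ of degree at most $k$ on the uniform cube.

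For a value $a$ of $\varphi$ with probability $\beta_a>0$, let $p_a=\sum_{|J|=k}\mathbb E[\chi_J\mid\varphi=a]\,\chi_J$. By Hölder's inequality,
$$\|p_a\|_2^2=\mathbb E[p_a\mid\varphi=a]\le\beta_a^{-1/q}\|p_a\|_q\le\beta_a^{-1/q}(q-1)^{k/2}\|p_a\|_2.$$
The required sum is therefore
$$\sum_a\beta_a\|p_a\|_2^2\le(q-1)^k\sum_a\beta_a^{1-2/q}\le(q-1)^k2^{2s/q}.$$
Take $q=s+2$. ∎

### Proof of Proposition 9

Let the move be a multiple of $\Delta_{R,M}$, and choose $M^+\supseteq M$. Let $\pi_0$ and $\pi_1$ be uniform on the graphs $R\cup S$, $S\subseteq M$, with $|S|$ even and odd respectively. Let $\mathsf u$ be uniform on all graphs on $[b]$.

Subdivide the move into a constant number of smaller ones, and exchange $\mu$ and $\mu'$ if necessary. We may then assume
$$(1-\delta)\mu=\mu_*+\eta\pi_0,\qquad(1-\delta)\mu'=\mu_*+\eta\pi_1,\qquad 0<\eta\le\delta2^{-b^2}.$$
Here $\mu_*\ge0$, because $\pi_0$ and $\pi_1$ have disjoint supports. Also $\eta\pi_1\le\frac\delta2\mathsf u$.

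We compare three experiments. The table gives the joint law of the status and the graph of one cell.

| Experiment | Kept | Dissolved |
|---|---|---|
| I $=\mathcal E(\mu)$ | $\mu_*+\eta\pi_0$ | $\delta\mathsf u$ |
| II | $\mu_*+\eta\pi_1$ | $\delta\mathsf u+\eta(\pi_0-\pi_1)$ |
| III $=\mathcal E(\mu')$ | $\mu_*+\eta\pi_1$ | $\delta\mathsf u$ |

**Common setup.** In each of the two comparisons we generate the cells by first assigning them independently to three classes: *pool*, *special* and *ordinary*. Only the special cells will behave differently in the two experiments being compared. A cell is a pool cell with probability $\delta/2$. Pool cells are dissolved and carry uniform graphs.

Orient the edges of $M$. A *slot* is an ordered pair of vertices that occupies an edge of $M$ in a pool or special cell. The slots are vertex-disjoint and always protected. Condition on the following data $\Sigma$, which has the same law in both experiments:

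* the class of every cell;
* the vertices, graph and status of every ordinary cell;
* in every other cell, the vertices at the positions not covered by $M$;
* the set of all slots, without their assignment to cells.

Except with probability $O(1/N)$, there are at least $\delta N/4$ pool cells. Assume this holds.

Number the special cells $1,\dots,T$, where $T\le N$. Let $B_t$ be the ordered $k$-tuple of slots in special cell $t$. Write $B=(B_1,\dots,B_T)$, and write $B_{-t}$ for $B$ with $B_t$ omitted. Given $B_{-t}$, the tuple $B_t$ is a uniform tuple of distinct slots among the $Q\ge\delta N/4$ slots not in $B_{-t}$. Call these slots *free*. Given $B$, all pairs that are not inside an ordinary or special cell are independent fair bits of $X$.

Write $X=(y,Z)$, where $y$ lists the edge indicators of the slots and $Z$ lists all other edge indicators.

**I versus II.** A cell is special with probability $2\eta$. It then carries $R\cup S$ for a uniform $S\subseteq M$. In I it is kept exactly when $|S|$ is even, and in II exactly when $|S|$ is odd. The ordinary cells supply the remaining mass, namely $\mu_*$ on kept cells and $\frac\delta2\mathsf u-\eta\pi_1$ on dissolved cells.

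The triple $(y,Z,B)$ has the same law in I and II, and $y$ is uniform and independent of $(Z,B)$. Let $w_t$ be the parity of $y$ on $B_t$. Given $\Sigma$, the view is a function of $Z$, $B$ and the statuses of the special cells. These statuses are given by $w$ in I and by its bitwise complement in II.

So it suffices to show that $(\varphi,Z,B,w)$ is close to the law in which $w$ is replaced by an independent uniform string. By Pinsker's inequality, that distance is at most
$$\sqrt{T-\mathrm H(w\mid\varphi,Z,B)},\tag{5}$$
where $\mathrm H$ denotes entropy in bits.

Fix $t$, and let $y_{-t}$ be the restriction of $y$ to the slots in $B_{-t}$. For any fixed values of $Z$ and $B_{-t}$, and any $k$-set $J$ of free slots, define
$$\Psi_t(Z,B_{-t},J)=\mathbb E_y\Big[\mathbb E_y\big[\chi_J(y)\mid\varphi(y,Z),\,y_{-t}\big]^2\Big].$$
Applying Lemma 10 for each value of $y_{-t}$ gives
$$\sum_J\Psi_t(Z,B_{-t},J)\le4(s+1)^k.\tag{6}$$

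A random sign with mean $a$ has entropy at least $1-a^2$. Also $w_1,\dots,w_{t-1}$ are determined by $y_{-t}$ and $B$. The chain rule therefore gives
$$T-\mathrm H(w\mid\varphi,Z,B)\le\sum_t\big(1-\mathrm H(w_t\mid y_{-t},\varphi,Z,B)\big)\le\sum_t\mathbb E\,\Psi_t(Z,B_{-t},B_t).$$

We cannot apply (6) directly, because $Z$ depends on $B_t$: it contains a copy of $R$ on cell $t$. Given $B_{-t}$, consider instead the law in which the non-slot pairs of cell $t$ are fair bits. Under that law, $B_t$ is uniform and independent of $Z$. The true law is obtained from it by conditioning on the event that $Z$ agrees with $R$ on cell $t$. For each value of $B_t$, this event has the same probability, which is at least $2^{-b^2}$. Since $\Psi_t\ge0$, inequality (6) yields
$$\mathbb E\,\Psi_t(Z,B_{-t},B_t)\le2^{b^2}\cdot\frac{4(s+1)^k}{\binom Qk}.$$
Summing over $t$ shows that (5) is $O(\sqrt{(s+1)^k/N^{k-1}})$.

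**II versus III.** Now the ordinary cells are the kept cells. A cell is special with probability $\delta/2$, and special cells are dissolved. In III their graphs are uniform. In II their graphs have density
$$1+\kappa\,\mathbf 1[H\setminus M=R]\,(-1)^{|H\cap M|},\qquad\kappa=\frac{2\eta}{\delta}\,2^{\binom b2+1-k}\le1,$$
with respect to $\mathsf u$. In this comparison $\Pi$ is determined by $\Sigma$ and $X$, so it suffices to compare the laws of $X$ given $\Sigma$.

Change the special cells one at a time. When changing cell $t$, condition also on $B_{-t}$. Let $\mathsf P$ be the law of $X$ when cell $t$ is uniform; this law does not depend on $B_t$. The other law has density $1+\kappa\,\mathbb E_{B_t}\psi_{B_t}$ with respect to $\mathsf P$, where
$$\psi_{B_t}(y,Z)=\mathbf 1[Z\text{ agrees with $R$ on cell $t$ with slots }B_t]\;\chi_{B_t}(y).$$

Under $\mathsf P$, the bits of the free slots are fair and independent of everything else. So two of these functions are orthogonal unless they use the same set of slots. Each is bounded by one in absolute value. Hence
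$$\mathbb E_{\mathsf P}\big[(\mathbb E_{B_t}\psi_{B_t})^2\big]\le\binom Qk^{-1}.$$
By Cauchy–Schwarz, changing one cell moves the law of $X$ by $O(N^{-k/2})$ in total variation. Changing all of them moves it by $O(N^{1-k/2})$, which is $O(N^{-1/2})$ because $k\ge3$.

The triangle inequality completes the proof. ∎

## 6. Proofs of the lower bounds

**Proof of Theorem 2.** It suffices to prove the theorem with $5\delta$ in place of $\delta$, for small $\delta$. Apply Lemma 7, and apply Lemma 8 with $\theta=\delta/b$. Put $N=\lfloor(n-1)/b\rfloor$. For each distribution $\mu$ in the resulting sequence, sample $(X,\Pi)$ from $\mathcal E(\mu)$ and form the following stream on $[n]$. Each phase is in lexicographic order.

1. Insert all edges of $X$.
2. Delete all unprotected edges of $X$.
3. Join vertex $n$ to every red vertex of a kept cell, to every vertex of a spare pair, and to every vertex in $[n-1]\setminus[bN]$.

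The graph is always simple, and the stream has length $O(n^2)$. Phase 1 is determined by $X$. Phases 2 and 3 are determined by $\Pi$.

For the first distribution, every kept cell is anchored, so the final graph is connected.

For the last distribution, the expected number of black $K$-cycle components contributed by one cell is at least $(1-\delta)^2(1-\theta)b/K\ge(1-3\delta)b/K$. The cells are independent. So with probability $1-o(1)$ the final graph has at least $(1-5\delta)n/K$ components.

For both of these distributions, count the final edges cell by cell, including the edges to vertex $n$. A kept cell contributes at most $(1+\delta)b+\theta b^2/2+\delta b$ edges in expectation. A dissolved cell contributes at most $3b/2$. The overall expectation per cell is at most $(1+4\delta)b$. So $m\le(1+5\delta)n$ with probability $1-o(1)$.

A correct algorithm therefore has acceptance probabilities differing by at least $1/3-o(1)$ at the two ends of the sequence. Suppose it uses $s$ bits. Fix its random bits so that this difference persists, and let $\varphi(X)$ be its memory after Phase 1. (If it has a free update counter, include the counter, at a cost of $O(\log n)$ bits.) Its output is a function of $(\varphi(X),\Pi)$.

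The length of the sequence does not depend on $n$. Applying Proposition 9 to each move gives
$$\frac13-o(1)\le O\Big(\sqrt{(s+1)^k/N^{k-1}}\Big).$$
Hence $s=\Omega(n^{1-1/k})$. ∎

**Proof of Theorem 1(b).** Since $x>K$, we can choose $\delta>0$ with $(1-\delta)/K>(1+\delta)/x$. For large $n$, the disconnected graphs in Theorem 2 then satisfy
$$\mathrm{cc}(G)-1>(1+\delta)n/x.$$

For Components, this gap exceeds $2\varepsilon n$. For Testing, it exceeds $\varepsilon m$.

For MST, give every edge weight $1$, and join a new vertex to all $n$ vertices by edges of weight $W$. The optimal weight is $n+(W-1)\,\mathrm{cc}(G)$. For large $n$, the ratio between the two cases exceeds $1+(W-1)/x=(1+\varepsilon)/(1-\varepsilon)$.

So an algorithm for any of the three problems distinguishes the two cases of Theorem 2. ∎
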